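# Sharp limits on the ratio of bulk to shear relaxation for Eshelby rearrangements of any shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ratio $\delta B/\delta G$ of bulk to shear relaxation is derived for rearranging regions of arbitrary shape, with a constant density of stable structures in distortion space. The coupling to an applied strain is taken from the Eshelby interaction energy, which corrects the published formula for the sphere. For Poisson ratios $0\le\nu<1/2$, the ratio takes exactly the values between 0 and $\frac{15}{4}(B/G)^2$. Among ellipsoids, the thin disc gives the supremum for $\nu\ge1/8$ and the sphere gives the minimum for $\nu\ge1/3$. The bounds show that no mixture of ellipsoids can explain the small ratios measured at high Poisson ratio.

## I. Introduction

A structural rearrangement in a glass changes the volume and the shear state of a small region. It therefore lowers the bulk modulus $B$ and the shear modulus $G$, by amounts $\delta B$ and $\delta G$. Their ratio is measured in the sound absorption by tunneling states [1,2], and it enters the Prigogine-Defay ratio of the glass transition [3].

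Buchenau [3] calculated the ratio for a spherical Eshelby inclusion [4,5], assuming a constant density of stable structures in distortion space. He obtained

$$\frac{\delta B}{\delta G}=\frac{20}{3}\,\frac{1+\nu}{7-5\nu}.\tag{1}$$

The data fall below this curve above $\nu\approx1/3$, for a reason which he left open. His later description of viscous flow works with the five shear distortions [6]. Zhou and Leggett [7] relate the coupling ratio to the sound velocities by an argument based on interacting blocks. Neither approach determines how the ratio depends on the shape of the region, which is an obvious candidate for the discrepancy.

Related quantities occur in the mechanics of porous solids. The bulk and shear compliances are known for spherical pores [8], cracks [9] and spheroids [10]. There are also shape-independent bounds on the bulk and shear parts of the elastic moment tensor, taken separately [11]. I am not aware of a proof of sharp bounds on the ratio, either for triaxial ellipsoids or for uniformly transforming regions of arbitrary shape. Such bounds are derived here.

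Section II gives the coupling and the bounds, Section III confronts them with the data, and Section IV collects the conclusions.

## II. Theoretical basis

### A. Misfit energy and coupling

Let a bounded region of volume $|\Omega|$ acquire a uniform stress-free strain $\epsilon$, in an infinite isotropic matrix with the same moduli. Throughout, $0\le\nu<1/2$ and

$$\beta=\frac{1+\nu}{1-\nu},\qquad \kappa=\frac{\beta+1}{2},\qquad q=\frac{6+\beta}{15}.$$

In a Fourier component with direction $\mathbf n$, the displacement relaxes everything except the projection $\epsilon_T$ of $\epsilon$ on the plane normal to $\mathbf n$. What remains is a plane-stress energy. The misfit energy is therefore [12]

$$\Delta=G|\Omega|\;\epsilon:Q:\epsilon,\qquad \epsilon:Q:\epsilon=\Big\langle|\epsilon_T|^2+\frac{\beta-1}{2}(\mathrm{tr}\,\epsilon_T)^2\Big\rangle .\tag{2}$$

The brackets average over $\mathbf n$, weighted with the squared Fourier transform of the region. The $6\times6$ matrix $Q$ is positive definite. For a sphere, eq. (2) gives the energies used in Ref. [3].

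Now apply a uniform strain $E$ at a distant boundary. The additional strain caused by the rearrangement has zero volume average. The cross term in the energy is thus $-|\Omega|\,\epsilon:C:E$, where $C$ is the modulus tensor. This is Eshelby's interaction energy [4,5]. A volume change $u=\mathrm{tr}\,\epsilon$ and a shear angle $e$ have the couplings

$$\gamma_b=-B|\Omega|u,\qquad \gamma_s=-G|\Omega|e .\tag{3}$$

Reference [3] uses the derivatives of $\Delta$ with respect to $u$ and $e$ instead. Those give the stress inside the region. They are not the couplings, because an applied strain deforms region and matrix together and leaves their misfit unchanged.

The statistical assumptions are those of Ref. [3]. The regions are independent and randomly oriented. The density of structures is constant in $\epsilon$. Each structure contributes its squared coupling, with a weight which depends on $\epsilon$ only through $\Delta$.

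On every surface $\Delta=$ const, the average of $\epsilon\otimes\epsilon$ is then proportional to $Q^{-1}$. With the unit tensor $I$, define

$$h_b=\tfrac13\,I:Q^{-1}:I,\qquad h_s=\mathrm{tr}\,Q^{-1}-h_b .$$

A shear angle $e$ has $|\epsilon|^2=e^2/2$. Hence $\overline{u^2}\propto3h_b$ and $\overline{e^2}\propto2h_s/5$ for each of the five shears, so that

$$\frac{\delta B}{\delta G}=K\,\frac{B^2}{G^2},\qquad K=\frac{\overline{u^2}}{\overline{e^2}}=\frac{15}{2}\,\frac{h_b}{h_s}.\tag{4}$$

In a mixture of sizes, shapes and barriers, $K$ is averaged with the contributions to $\delta G$ as weights. Every bound below therefore holds for mixtures.

### B. Regions of arbitrary shape

Put $N=\langle\mathbf n\otimes\mathbf n\rangle$ and $d=N-I/3$, so that $|d|^2\le2/3$. For each $\mathbf n$, the form in eq. (2) has the eigenvalues $\beta,1,1,0,0,0$. Averaging gives

$$Q:I=\beta(I-N),\qquad I:Q:I=2\beta,\qquad \mathrm{tr}\,Q_s=5q,\tag{5}$$

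where $Q_s$ is the restriction of $Q$ to traceless tensors. The last two relations express the known shape independence of the isotropic part of the Eshelby tensor [13]. Block inversion yields

$$h_s=\mathrm{tr}\,\tilde Q^{-1},\qquad h_b=\frac{3}{2\beta}+\frac34\,d:\tilde Q^{-1}:d,\qquad \tilde Q=Q_s-\frac\beta2\,d\otimes d .\tag{6}$$

For a sphere, $d=0$ and $\tilde Q=q$. Then

$$K_{\rm sph}=\frac{3(7-5\nu)}{20(1+\nu)},\qquad \frac{\delta B}{\delta G}=\frac{(1+\nu)(7-5\nu)}{15(1-2\nu)^2}.\tag{7}$$

This replaces eq. (1), with which it agrees only at $\nu=1/5$.

Equation (1) does have an exact meaning. The mean stress in the region is $-2G\,Q:\epsilon$, and its covariance is proportional to $Q$. By eq. (5), the ratio of mean square pressure to mean square shear stress is $4\beta/9q$. This is the right side of eq. (1), now valid for every shape.

To bound $K$, let $h$ be the largest eigenvalue of $\tilde Q^{-1}$. Equation (6) gives $2h_b\le3/\beta+h$. The other four eigenvalues have reciprocals whose sum is below $\mathrm{tr}\,\tilde Q\le5q$. By the Cauchy-Schwarz inequality,

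$$h_s>h+\frac{16}{5q}=h+\frac{48}{6+\beta}>h+\frac3\beta\ge2h_b .$$

So $K<15/4$. Also $K>0$, because $h_b\ge3/2\beta$.

To see that nothing better holds, take the union of two equal, concentric thin discs with distinct normals $\mathbf n_1,\mathbf n_2$. As the thickness goes to zero, their overlap becomes a vanishing fraction of the volume, and their Fourier transforms concentrate in disjoint cones. The average in eq. (2) tends to the mean over $\mathbf n_1$ and $\mathbf n_2$.

The limiting form vanishes only on multiples of $\mathbf n_1\otimes\mathbf n_2+\mathbf n_2\otimes\mathbf n_1$. Therefore $Q^{-1}/\mathrm{tr}\,Q^{-1}$ tends to the projector on this tensor. With $c=\mathbf n_1\cdot\mathbf n_2$, one finds

$$K\to\frac{15c^2}{3+c^2}.$$

This runs from 0 for perpendicular discs to $15/4$ for nearly parallel ones. At fixed thickness, $K$ is continuous in the angle, so all intermediate values occur.

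This is the first main result: **the values taken over all shapes are exactly**

$$0<\frac{\delta B}{\delta G}<\frac{15}{4}\,\frac{B^2}{G^2}.\tag{8}$$

### C. Ellipsoids: the upper limit

Let the semi-axes be $R_1\le R_2\le R_3$. The Fourier transform depends only on $\sum R_i^2k_i^2$. Hence $\mathbf n$ is distributed like the direction of a Gaussian vector with variances $R_i^{-2}$. Put

$$w_i=\frac{t}{t+R_i^2},\qquad c_i=\sqrt{1-w_i},\qquad [f]=\frac14\int_0^\infty f\,c_1c_2c_3\,\frac{dt}{t}.$$

Writing the inverse powers of the length of that vector as Laplace integrals gives Eshelby's integrals in the form

$$N_i=2[w_i],\qquad\langle n_i^2n_j^2\rangle=(1+2\delta_{ij})[w_iw_j].\tag{9}$$

Here $N_1\ge N_2\ge N_3$ and $\sum N_i=1$. From now on $(i,j,k)$ is a permutation of $(1,2,3)$, $a_k=[w_iw_j]$ and $d_k=N_k-1/3$.

For traceless $\epsilon$, eq. (2) reads $|\epsilon|^2-2\langle|\epsilon\mathbf n|^2\rangle+\kappa\langle(\mathbf n\cdot\epsilon\mathbf n)^2\rangle$. The three off-diagonal shears are eigenvectors of $\tilde Q$, with eigenvalues $Q_k$. On traceless diagonal tensors, $\tilde Q$ is the form $\frac12\sum_kg_k(\epsilon_{ii}-\epsilon_{jj})^2$. The coefficients are

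$$Q_k=N_k+2\kappa a_k,\qquad g_k=N_k+\beta N_iN_j-2\kappa a_k .\tag{10}$$

With $D=g_1g_2+g_2g_3+g_3g_1$, the diagonal block has trace $\sum g_k$ and determinant $3D/4$. Equation (6) becomes

$$h_b=\frac3{2\beta}+\frac{3}{2D}\sum g_kd_k^2,\qquad h_s=\frac4{3D}\sum g_k+\sum\frac1{Q_k}.\tag{11}$$

Two inequalities are needed. First, $1=3\sum[w_i^2]+2\sum a_k\ge5\sum a_k$. This gives $\sum Q_k\le3q$, and so

$$\sum\frac1{Q_k}\ge\frac3q .\tag{12}$$

Second, put $A_i=c_jw_i/(c_i+c_j)$ and $A_j=c_iw_j/(c_i+c_j)$. Their sum is $1-c_ic_j\le1$, and differentiation gives

$$t\frac{dA_i}{dt}=\tfrac12w_ic_ic_j,\qquad t\frac{d(A_iA_j)}{dt}=\tfrac12w_iw_jc_ic_j .$$

After an integration by parts, $N_i$, $N_j$ and $2a_k$ are the averages of $A_i$, $A_j$ and $A_iA_j$ with the probability measure $-dc_k$. Now $A_iA_j\le A_iA_j/(A_i+A_j)$, and the right side is concave. Jensen's inequality yields

$$2a_k\le\frac{N_iN_j}{N_i+N_j}.\tag{13}$$

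Since $\beta\ge\kappa$ and $N_iN_j\le(1-N_k)^2/4$, it follows that $g_k\ge N_k(1-\kappa/4)>0$.

Put $s=N_2+N_3$. For a thin circular disc, $s\to0$ and $w_1\to1$, so eq. (9) gives $a_2=a_3\simeq s/4$. Then $h_b\simeq2/(3\kappa s)$ and $h_s\simeq4/(3\kappa s)+8/((\beta+3)s)$. The ratio $h_b/h_s$ tends to

$$\rho=\frac{\beta+3}{8\beta+12},\qquad\text{that is,}\qquad K_{\rm disc}=\frac{15(2-\nu)}{4(5-\nu)}.\tag{14}$$

For an ellipsoid, $Q^{-1}/2G$ is also the compliance of a cavity per unit volume. Accordingly, $K_{\rm sph}$ and $K_{\rm disc}$ coincide with the classical values for dilute pores [8] and penny-shaped cracks [9].

For a general ellipsoid, eq. (11) gives

$$h_b-\rho h_s=\frac3{2\beta}+\sum\frac{g_k}{D}\Big(\frac32d_k^2-\frac43\rho\Big)-\rho\sum\frac1{Q_k}.$$

The brackets with $k=2,3$ are negative, because $|d_k|\le1/3$ for these $k$ and $\rho\ge1/6$.

Suppose first that the bracket with $k=1$ is not positive. Then eq. (12) gives $h_b-\rho h_s\le3/2\beta-3\rho/q$. This is negative if $11\beta^2+15\beta>36$, which holds for $\nu\ge1/8$.

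Otherwise $s<1/3$. Equation (13) gives $2(a_2+a_3)\le s$, and therefore

$$\frac{g_1}{D}\le\frac1{g_2+g_3}\le\frac1{s(\kappa-\beta s)},\qquad \frac1{Q_2}+\frac1{Q_3}\ge\frac{8}{(\beta+3)s}.$$

Inserting $d_1=2/3-s$, one finds

$$h_b-\rho h_s\le-\frac{2\beta^2+9\beta-9}{4\beta(2\beta+3)(\kappa-\beta s)}<0 .$$

Thus $K<K_{\rm disc}$ for all ellipsoids if $\nu\ge1/8$.

### D. Ellipsoids: the lower limit

Take first $\nu\ge1/3$, so that $2\le\beta\le3$. The functions $x=w_1-w_2$, $y=w_2-w_3$ and $z=w_3$ are nonnegative. Define six nonnegative numbers

$$X=[x^2],\quad U=[xy],\quad V=[xz],\quad Y=[y^2],\quad W=[yz],\quad Z=[z^2].$$

The $a_k$ are linear in these numbers, and so are the $N_i=[w_i(2w_i+w_1+w_2+w_3)]$. Put $\xi=N_1-N_2$, $\eta=N_2-N_3\le1/2$ and $m_k=Q_k/q$.

For the diagonal shears, use the basis $f_1=\mathrm{diag}(2,-1,-1)/\sqrt6$, $f_2=\mathrm{diag}(0,1,-1)/\sqrt2$. Let $Q_s/q$ have the diagonal elements $l_1,l_2$ and the off-diagonal element $r$ in this basis. The corresponding block of $\tilde Q/q$ is

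$$L=\begin{pmatrix}l_1-b_1^2&r-b_1b_2\\ r-b_1b_2&l_2-b_2^2\end{pmatrix},\qquad b_1=\sqrt{\frac{\beta}{12q}}\,(2\xi+\eta),\quad b_2=\sqrt{\frac\beta{4q}}\;\eta .$$

From eqs. (5) and (10),

$$ql_2=Q_1+\tfrac32\kappa Y,\qquad l_1+l_2+\sum m_k=5,\qquad \frac{4qr}{\sqrt3}=\Big(1-\frac\beta3\Big)\eta+2\kappa(a_3-a_2).$$

Table I lists the resulting linear forms.

**Table I.** Coefficients of the linear forms. The first row is the normalization $\sum N_i=1$. The numbers $\omega,\omega'$ are defined in step (i).

| | $X$ | $U$ | $V$ | $Y$ | $W$ | $Z$ |
|---|---|---|---|---|---|---|
| $1$ | 3 | 8 | 10 | 8 | 20 | 15 |
| $\xi$ | 3 | 6 | 7 | 0 | 0 | 0 |
| $\eta$ | 0 | 1 | 0 | 4 | 7 | 0 |
| $Q_1$ | 3 | 7 | 8 | 4 | $10+\beta$ | $6+\beta$ |
| $Q_2$ | 0 | 1 | $2+\beta$ | 4 | $10+\beta$ | $6+\beta$ |
| $Q_3$ | 0 | $1+\beta$ | $2+\beta$ | $1+\beta$ | $4+2\beta$ | $6+\beta$ |
| $ql_1$ | $\beta$ | $5\beta/3$ | $4\beta/3$ | $(27+11\beta)/12$ | $6+5\beta/3$ | $6+\beta$ |
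| $ql_2$ | 3 | 7 | 8 | $(19+3\beta)/4$ | $10+\beta$ | $6+\beta$ |
| $4qr/\sqrt3$ | 0 | $2+2\beta/3$ | 0 | $5-\beta/3$ | $8-4\beta/3$ | 0 |
| $Q_2-q\omega$ | 0 | 1 | $2+\beta$ | $(14-3\beta)/8$ | 4 | 0 |
| $Q_3-q\omega$ | 0 | $1+\beta$ | $2+\beta$ | $5(\beta-2)/8$ | $\beta-2$ | 0 |
| $q\omega'-Q_1$ | $(6\beta-9)/5$ | $(11\beta-19)/5$ | $2\beta-4$ | $(43\beta-32)/40$ | $\beta-2$ | 0 |

Equation (6) gives $qh_s=\sum1/m_k+\mathrm{tr}L/\det L$ and $2\beta h_b/3=(l_1l_2-r^2)/\det L$. So $K\ge K_{\rm sph}$ is equivalent to

$$\Psi\equiv\det L\sum\frac1{m_k}+\mathrm{tr}\,L-5(l_1l_2-r^2)\le0 .\tag{15}$$

The proof reduces $\Psi$ to a quadratic form in five steps.

*(i) Location of the $m_k$.* Restrict $Q$ to the plane spanned by $I$ and $f_1$, and use the $Q$ of the sphere as metric. The characteristic polynomial is

$$P(\lambda)=(\lambda-1)(\lambda-l_1)-b_1^2 .$$

The plane contains $\mathrm{diag}(1,0,0)$, which has the Rayleigh quotient

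$$\omega=\tfrac{15}{8}\langle(n_2^2+n_3^2)^2\rangle=\tfrac{15}8(3Y+8W+8Z).$$

The orthogonal direction has the quotient $\omega'=1+l_1-\omega$. Both quotients lie between the zeros of $P$. For $2\le\beta\le3$, Table I shows that $\omega\le m_k\le m_1\le\omega'$. Hence $P(m_k)\le0$ for all three $k$.

*(ii) $L_{22}\ge m_1$.* One has $\eta=[y(x+4y+7z)]$. The Cauchy-Schwarz inequality and the normalization give

$$\eta^2\le Y(X+8U+14V+16Y+56W+49Z)\le4Y .$$

Therefore $q(L_{22}-m_1)=\frac34(\beta+1)Y-\frac14\beta\eta^2\ge0$.

*(iii) Removal of the denominators.* Insert $\det L=L_{11}L_{22}-L_{12}^2$ into eq. (15), together with the identity

$$\frac{L_{11}}{m_k}=1+l_1-m_k+\frac{P(m_k)}{m_k}.$$

By (i) and (ii), $L_{22}P(m_k)/m_k\le P(m_k)$. By eq. (12), $\sum1/m_k\ge3$. Consequently

$$\Psi\le L_{22}(4l_1+l_2-2)+\sum P(m_k)-3L_{12}^2+\mathrm{tr}\,L-5(l_1l_2-r^2).$$

Using $l_1+l_2+\sum m_k=5$, this rearranges to

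$$\Psi\le\Phi+b_2^2(5-4l_1-l_2)-3L_{12}^2,\tag{16}$$

where

$$\Phi=\sum(m_k-1)^2+(l_1-1)^2+(l_2-1)^2+5r^2-4(b_1^2+b_2^2).$$

*(iv) The last two terms of eq. (16).* Table I gives

$$q(5-4l_1-l_2)\le(6-\beta)(U/4+2V+W).$$

Since $\beta(6-\beta)/4q^2\le225/32<8$ and $\eta\le1/2$, one has

$$b_2^2(5-4l_1-l_2)\le\eta(U+8V+4W).$$

Next, $L_{12}=\sqrt3\,\Gamma/4q$, where

$$\Gamma=g_2-g_3=\eta(1-\beta N_1)+(\beta+1)(U+Y+W).$$

The inequalities $N_1\le(1+\xi)/2$ and $\eta\le1/2$ imply

$$\Gamma\ge(2+\tfrac12\beta)U+(5-\beta)Y+(8-\tfrac52\beta)W-\tfrac34\xi\ge2Y-\tfrac34\xi .$$

With $q\le3/5$ and $\Gamma^2\ge\frac45Y\Gamma-\frac4{25}Y^2$, this gives $3L_{12}^2\ge\frac94Y^2-\xi Y$. Altogether,

$$\Psi\le\Phi^*\equiv\Phi+\eta(U+8V+4W)+\xi Y-\tfrac94Y^2 .\tag{17}$$

*(v) The sign of $\Phi^*$.* Write each 1 in $\Phi$ as the first row of Table I. Then $Z$ drops out, and $\Phi^*$ is a quadratic form in $X,U,V,Y,W$.

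At fixed shape, $m_k$, $l_1$, $l_2$, $r$ and $b_1^2+b_2^2$ are affine in $1/q$. So $\Phi^*$ is convex in $1/q$, and it suffices to check the endpoints $\beta=2$ and $\beta=3$. Multiplying out the rows of Table I gives Table II, in which every coefficient of $-\Phi^*$ is positive.

**Table II.** Coefficients of $-\Phi^*$, rounded to two decimals. The smallest is exactly $279/1024$.

| | $\beta=2$ | $\beta=3$ | | $\beta=2$ | $\beta=3$ | | $\beta=2$ | $\beta=3$ |
|---|---|---|---|---|---|---|---|---|
| $X^2$ | 12.66 | 30.00 | $XU$ | 92.81 | 183.33 | $UY$ | 3.18 | 82.22 |
| $U^2$ | 78.63 | 175.11 | $XV$ | 135.00 | 246.67 | $UW$ | 98.69 | 267.89 |
| $V^2$ | 157.50 | 287.78 | $XY$ | 23.37 | 50.33 | $VY$ | 51.00 | 125.44 |
| $Y^2$ | 0.27 | 48.36 | $XW$ | 67.50 | 123.33 | $VW$ | 101.50 | 231.78 |
| $W^2$ | 73.25 | 234.78 | $UV$ | 284.50 | 526.44 | $YW$ | 72.59 | 262.89 |

This proves eq. (15). Equality requires $X=Y=0$, which means a sphere. Oblate spheroids connect the sphere continuously to the disc.

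One arrives at the second main result: **for $1/3\le\nu<1/2$, the values taken by ellipsoids are exactly**

$$\frac{3(7-5\nu)}{20(1+\nu)}\,\frac{B^2}{G^2}\;\le\;\frac{\delta B}{\delta G}\;<\;\frac{15(2-\nu)}{4(5-\nu)}\,\frac{B^2}{G^2},\tag{18}$$

**and the sphere is the only minimizer.**

A lower bound for smaller $\nu$ follows by comparison. At fixed shape, $\tilde Q$ is affine in $\beta$. Its slope is half the variance of $\mathbf n\cdot\epsilon\mathbf n$, which is nonnegative. At the formal value $\beta=-1$, the form $\tilde Q$ is still positive, because there $Q_k=N_k$, $\sum g_k>0$ and $D=4N_1N_2N_3$. For $1\le\beta\le2$, therefore,

$$\tfrac13(\beta+1)\,\tilde Q(2)\le\tilde Q(\beta)\le\tilde Q(2).$$

By eq. (6), $h_b(\beta)\ge h_b(2)$ and $h_s(\beta)\le3h_s(2)/(\beta+1)$. Since $K\ge3/5$ at $\beta=2$, every ellipsoid obeys

$$\frac{\delta B}{\delta G}\ge\frac{2}{5(1-\nu)}\,\frac{B^2}{G^2}\qquad(0\le\nu\le1/3).\tag{19}$$

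This bound is not claimed to be sharp below $\nu=1/3$, and I have not determined the exact minimum there. It is not always the sphere. A long needle has $N_1=N_2=1/2$ and $a_3=1/8$, and eq. (11) puts it below the sphere for $\nu<0.21$.

## III. Comparison to experiments in glasses and liquids

Table III evaluates the formulas for seven substances from the compilation in Ref. [3], using the Poisson ratios given there. It includes all six for which that paper tabulates both a glass transition value and a tunneling value.

**Table III.** Measured and calculated $\delta B/\delta G$. The lower bound is eq. (18) or eq. (19), and the upper bound is the disc.

| substance | $\nu$ | at $T_g$ | tunneling | eq. (1) | sphere, eq. (7) | bounds for ellipsoids |
|---|---|---|---|---|---|---|
| GeO$_2$ | 0.16 | 1.05 | 0.9 | 1.25 | 1.04 | 0.62 to 1.84 |
| SiO$_2$ | 0.18 | 1.23 | 1.2 | 1.29 | 1.17 | 0.74 to 2.14 |
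| B$_2$O$_3$ | 0.28 | 1.77 | 1.66 | 1.52 | 2.47 | 2.09 to 5.14 |
| polymethylmethacrylate | 0.32 | 1.26 | 1.27 | 1.63 | 3.67 | 3.51 to 8.04 |
| selenium | 0.34 | 0.71 | 0.8 | 1.69 | 4.62 | 4.62 to 10.4 |
| glycerol | 0.36 | 2.37 | | 1.74 | 6.01 | 6.01 to 13.9 |
| polycarbonate | 0.39 | 0.06 | 0.11 | 1.83 | 9.67 | 9.67 to 23.2 |

The corrected sphere describes the two tetrahedral networks well. At larger $\nu$, the correction increases the disagreement. In the full compilation, the four entries with $\nu\le0.24$ lie within the bounds for ellipsoids. Every entry with $\nu\ge0.27$ lies below the lower bound.

The tunneling states are the cleaner test, because their relaxation strength is small. The error of their ratio is estimated at 40% [3]. This covers the deficit of B$_2$O$_3$, but not those of the two polymers and selenium.

The values at $T_g$ rest on the thermodynamic relation of Ref. [3], which always gives $\delta B/\delta G<B/G$. Equations (18) and (19) give $\delta B/\delta G>B/G$ for all $\nu\ge0.27$. In this range, no revision of the Prigogine-Defay data can reconcile that relation with independent ellipsoids of constant density in distortion space.

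Other shapes can reach small ratios, as eq. (8) shows, but only in one way. Since $h_b\ge3/2\beta$, no shape has a smaller mean square volume change than a sphere of the same volume and misfit energy. A ratio which lies a factor $F$ below eq. (7) requires an $h_s$ at least $F$ times that of the sphere. For selenium, $F\approx6$. The regions would need a very soft shear mode, like that of the perpendicular discs.

If the regions are independent, uniformly transforming ellipsoids, the assumption of a constant density must be given up, and volume changes must be suppressed relative to shears. Equation (4) measures this suppression directly. The tunneling data give $\overline{u^2}/\overline{e^2}\approx0.8$ in silica, $0.2$ in polymethylmethacrylate and $0.1$ in selenium. Equations (18) and (19) require more than $0.55$ for the last two.

## IV. Summary

With the Eshelby interaction energy as coupling, the ratio $\delta B/\delta G$ is $(B/G)^2$ times the ratio of mean square volume change to mean square shear. The earlier formula, eq. (1), describes the residual stresses in the region instead, and does so for every shape.

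For a constant density in distortion space, arbitrary shapes fill the interval from 0 to $\frac{15}4(B/G)^2$. For $\nu\ge1/3$, ellipsoids fill exactly the interval from the sphere to the thin disc. For smaller $\nu$, eq. (19) provides a lower bound.

The measured decline of the ratio at high Poisson ratio therefore cannot come from elongated or flattened ellipsoidal regions, since these raise the ratio for $\nu\ge1/3$. It requires regions with an unusually soft shear mode, a density of structures which disfavors volume changes, or effects outside the model, such as interactions or nonuniform distortions.

## References

[1] J. F. Berret and M. Meissner, Z. Phys. B **70**, 65 (1988).

[2] R. O. Pohl, X. Liu and E. Thompson, Rev. Mod. Phys. **74**, 991 (2002).

[3] U. Buchenau, *Bulk and shear relaxation in glasses and highly viscous liquids*, arXiv:1110.5066.

[4] J. D. Eshelby, Proc. R. Soc. London A **241**, 376 (1957).

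[5] T. Mura, *Micromechanics of Defects in Solids* (Martinus Nijhoff, Dordrecht, 1987).

[6] U. Buchenau, *Eshelby description of highly viscous flow III*, arXiv:1809.10730.

[7] D. Zhou and A. J. Leggett, arXiv:1510.05528.

[8] J. K. Mackenzie, Proc. Phys. Soc. B **63**, 2 (1950).

[9] B. Budiansky and R. J. O'Connell, Int. J. Solids Struct. **12**, 81 (1976).

[10] E. C. David and R. W. Zimmerman, Int. J. Solids Struct. **48**, 680 (2011).

[11] H. Ammari, Y. Capdeboscq, H. Kang, H. Lee, G. W. Milton and H. Zribi, arXiv:0909.1969, and references therein.

[12] A. G. Khachaturyan, *Theory of Structural Transformations in Solids* (Wiley, New York, 1983).

[13] Q.-S. Zheng, Z.-H. Zhao and D.-X. Du, J. Mech. Phys. Solids **54**, 368 (2006).
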